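\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\whfM}{\widehat{\fM}}
\newcommand{\whq}{{\widehat q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short proof of the Molino theorem for matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer, Hurder and Lukina proved that every equicontinuous matchbox manifold is the base of a
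principal bundle whose total space is a homogeneous matchbox manifold, and whose fiber is the
discriminant group of a presentation. We give a short, self-contained proof. The total space is
defined as the closure of one leaf in a space of frames, and all of its properties are read from one
local formula. We also give a short proof of the theorem of Clark and Hurder that a presentation
exists, which uses no triangulations and no Riemannian geometry.
\end{abstract}


\maketitle

\section{Introduction}\label{sec-intro}

Molino's structure theorem describes a Riemannian foliation with dense leaves, on a closed manifold,
as the quotient of a homogeneous foliation by a free action of a compact group. The homogeneous
foliation is found by lifting to the bundle of transverse orthonormal frames, and taking the closure
of one leaf \cite{Molino1988}. The topological counterparts of Riemannian foliations are the
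equicontinuous foliated spaces. \'Alvarez L\'opez and Moreira Galicia \cite{ALM2016} extended the
theory to those which satisfy a strong quasi-analyticity condition; see also \cite{ALB2019}.

A \emph{matchbox manifold} is a compact connected foliated space with totally disconnected
transversals. For these spaces, Dyer, Hurder and Lukina \cite{DHL2017} showed that quasi-analyticity
is not needed. Their starting point is the following result of Clark and Hurder. The terms used are
defined in Section~\ref{sec-concepts}.

\begin{thm}\cite[Theorem~1.4]{ClarkHurder2013}\label{thm-presentation}
Every equicontinuous matchbox manifold has a presentation. That is, it is homeomorphic to the inverse
limit of a sequence of finite coverings of closed connected manifolds.
\end{thm}

The main theorem of \cite{DHL2017} is the following. A space is \emph{homogeneous} if its group of
homeomorphisms acts transitively.

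\begin{thm}\cite[Theorem~1.2]{DHL2017}\label{thm-molino}
Let $\cP$ be any presentation of an equicontinuous matchbox manifold $\fM$, and let $\cD$ be its
discriminant group, a compact totally disconnected group. There is a homogeneous matchbox manifold
$\whfM$ and a locally trivial principal $\cD$-bundle
\begin{equation}\label{eq-molino}
\cD \longrightarrow \whfM \stackrel{\whq}{\longrightarrow} \fM \ ,
\end{equation}
such that $\whq$ maps each leaf of $\whfM$ onto a leaf of $\fM$ by a covering map.
\end{thm}

One calls $\whfM$ a \emph{Molino space} for $\fM$, and \eqref{eq-molino} a \emph{Molino sequence}.

The proof in \cite[Section~7]{DHL2017} converts $\cP$ into a chain of subgroups, replaces each
subgroup by its normal core, and forms the resulting tower of regular coverings. The verification
that this gives a fibration with fiber $\cD$ is left to the reader, and homogeneity is deduced from
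theorems of McCord \cite{McCord1965} and of Fokkink and Oversteegen \cite{FO2002}. The presentation
itself is supplied by Theorem~\ref{thm-presentation}. The proof of that theorem depends on the long
companion paper \cite{CHL2013}, where a transverse Cantor foliation is built from stable Delaunay
triangulations of the leaves. The later accounts \cite{HL2019,ALB2019} refer back to these proofs,
and we know of no shorter ones.

In Section~\ref{sec-molino} we prove Theorem~\ref{thm-molino}, in about a page. We define $\whfM$ in
one step, as the closure of the set of parallel transports along paths in the base manifold. In
local coordinates, $\whq$ is then the map $(b,k) \mapsto (b,kx)$, where $k$ ranges over a compact
group, and each assertion of the theorem follows from this formula. No second tower of coverings is
constructed, and no homogeneity theorem is quoted. The space obtained is the same as in
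\cite{DHL2017}; see Remark~\ref{rmk-same}.

Theorem~\ref{thm-molino} takes the presentation as given, so Section~\ref{sec-molino} is a complete
proof of it. However, most of the work in passing from equicontinuity to a Molino space has been
in Theorem~\ref{thm-presentation}, and so in Section~\ref{sec-presentations} we prove that
theorem too, in about two pages. We adjust the foliation charts, one at a time, until the leafwise
changes of coordinates are locally independent of the transverse variable. We then map $\fM$ to a
Euclidean space, and identify two points when the paths issuing from them have the same images. The
quotient is a closed manifold. The two sections are independent. They use only point-set topology,
elementary covering space theory, and the inverse function theorem with parameters.

Several of the ideas are borrowed. Taking a leaf closure in a frame bundle is Molino's method, and
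the same idea presents an isometric extension in topological dynamics as the quotient of a group
extension; see \cite{Furstenberg1963,GlasnerHost}. The two kinds of homeomorphisms which give
homogeneity go back to McCord \cite{McCord1965}. The existence of continuous sections for quotients
of profinite groups is classical \cite[I.1.2]{Serre}; we include the short proof. The induction in
Lemma~\ref{lem-flat} is modeled on the standard proof of Whitney's theorem that a $C^1$ manifold has
a compatible smooth structure \cite[Chapter~2]{Hirsch}. Transversally locally constant structures
appear in the work of Sullivan \cite{Sullivan1993} and in the theory of tiling spaces \cite{BBG2006}.
The equivalence relation in Definition~\ref{def-trace} is a continuous version of the orbit coding
in \cite[Section~6]{ClarkHurder2013}.

\section{Matchbox manifolds and weak solenoids}\label{sec-concepts}

In this section we fix the definitions, which follow \cite{ClarkHurder2013,DHL2017}.

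\subsection{Equicontinuous matchbox manifolds}\label{subsec-mm}

A \emph{matchbox manifold} of dimension $n \geq 1$ is a compact connected metrizable space $\fM$,
covered by finitely many open sets $U_i$ with \emph{foliation charts}
\[
(u_i, \pi_i) \colon U_i \stackrel{\cong}{\longrightarrow} (-1,1)^n \times \fT_i \ .
\]
Here $\fT_i$ is a locally compact, totally disconnected metric space, so its compact open subsets form
a basis. The fibers of $\pi_i$ are the \emph{plaques}. A path which stays in $U_i$ stays in one
plaque. The \emph{leaves} are the path components of $\fM$, with the manifold topology given by the
plaques. A function is \emph{smooth} if, in each chart, its partial derivatives of all orders with
respect to $u_i$ exist and are jointly continuous. As in \cite{ClarkHurder2013,DHL2017}, the
definition of a matchbox manifold includes the requirement that each $u_j$ is smooth.

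To define holonomy, one chooses the atlas so that a plaque of $U_i$ meets at most one plaque of
$U_j$. Then $\pi_j = h_{ji} \circ \pi_i$ on $U_i \cap U_j$, for a homeomorphism $h_{ji}$ defined on
$\pi_i(U_i \cap U_j)$.

\begin{defn}\label{def-equi}
$\fM$ is \emph{equicontinuous} if for each $\e > 0$ there is $\delta > 0$ with the following property.
If $h$ is a composition of maps $h_{ji}$, and $w, w'$ are points of its domain with
$d(w,w') < \delta$, then $d(h(w), h(w')) < \e$.
\end{defn}

\subsection{Presentations and the discriminant}\label{subsec-solenoids}

Let $\cP = \{ p_{\ell+1} \colon M_{\ell+1} \to M_{\ell} \mid \ell \geq 0\}$ be a sequence of finite
coverings of closed connected manifolds. Its inverse limit $\cS_{\cP}$ is a \emph{weak solenoid}. We
call $\cP$ a \emph{presentation} of $\fM$ if a homeomorphism $\fM \cong \cS_{\cP}$ is given, and we
then identify the two spaces. We allow coverings of degree one. Unless $\fM$ is a manifold,
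infinitely many degrees exceed one, and the other terms can be discarded.

Let $q_{\ell} \colon M_{\ell} \to M_0$ be the composite covering, and fix a basepoint
$x = (x_{\ell}) \in \cS_{\cP}$. Let $G_{\ell}$ be the image of $\pi_1(M_{\ell}, x_{\ell})$ in
$G_0 = \pi_1(M_0,x_0)$, and let $C_{\ell}$ be the intersection of its conjugates. The
\emph{discriminant group} of $\cP$ at $x$, introduced in \cite{DHL2016}, is
\begin{equation}\label{eq-disc}
\cD = \varprojlim \ G_{\ell}/C_{\ell} \ .
\end{equation}
We multiply loops from right to left, so that $G_0$ acts on the left on the finite set
$X_{\ell} = q_{\ell}^{-1}(x_0)$ by path lifting. This action is transitive, as $M_{\ell}$ is connected.
The stabilizer of $x_{\ell}$ is $G_{\ell}$, and the kernel is $C_{\ell}$. The fiber of
$\cS_{\cP} \to M_0$ over $x_0$ is $\fX = \varprojlim X_{\ell}$.

\section{The Molino space}\label{sec-molino}

In this section we prove Theorem~\ref{thm-molino}. Let $\fM = \cS_{\cP}$, with the notation above.

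\subsection{Frames}

A \emph{frame} at $b \in M_0$ is a sequence $f = (f_{\ell})$ of bijections
$f_{\ell} \colon X_{\ell} \to q_{\ell}^{-1}(b)$ which commute with the maps $p_{\ell}$. A frame sends
$y = (y_\ell) \in \fX$ to the point $f(y) = (f_{\ell}(y_{\ell}))$ of $\fM$. The set $E$ of all frames
is a subspace of the metrizable space $\prod_{\ell} M_{\ell}^{X_{\ell}}$, and it projects to $M_0$. The
frames at $x_0$ form a closed subgroup $A$ of $\prod_{\ell} \Sym(X_{\ell})$, which acts on the right
on $E$ by composition.

Lifting a path $c$ from $x_0$ to $b$ gives a frame $\tau_c$ at $b$. The frames of loops form a subgroup
$\Gamma \subset A$. Let $K$ be its closure, a compact totally disconnected group.

\begin{defn}\label{def-molino}
Let $\whfM$ be the closure in $E$ of the set of all frames $\tau_c$, and define
$\whq \colon \whfM \to \fM$ by $\whq(f) = f(x)$.
\end{defn}

\begin{lemma}\label{lem-local}
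Over an open coordinate ball $U \subset M_0$ there are identifications $\fM|_U \cong U \times \fX$ and
$\whfM|_U \cong U \times K$, in which
\begin{equation}\label{eq-local}
\whq(b,k) = (b, kx) \ , \qquad (b,k) \cdot k' = (b, kk') \quad \text{for } k' \in K \ .
\end{equation}
\end{lemma}

\proof
Fix a path from $x_0$ to a point of $U$. For $b \in U$, continue it inside $U$ to $b$, and let $\tau_b$
be the resulting frame. As $U$ is simply connected, $\tau_b$ is well defined, and
$(b,y) \mapsto \tau_b(y)$ trivializes every covering $q_{\ell}$ over $U$. Hence
$(b,y) \mapsto \tau_b(y)$ and $(b,a) \mapsto \tau_b \circ a$ are homeomorphisms
$U \times \fX \to \fM|_U$ and $U \times A \to E|_U$. A path from $x_0$ to $b$ is homotopic to a loop
followed by the chosen path to $b$. So the frames $\tau_c$ over $U$ correspond to $U \times \Gamma$,
whose closure in $U \times A$ is $U \times K$. The formulas \eqref{eq-local} are immediate.
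\endproof

\subsection{Proof of Theorem~\ref{thm-molino}}

\emph{The space $\whfM$ is a homogeneous continuum.}
It is compact, being a bundle with compact fiber over $M_0$. It is connected, because the frames
$\tau_c$ are dense, and each is joined to the identity by the path $t \mapsto \tau_{c|[0,t]}$.

If $h$ is a compactly supported homeomorphism of a coordinate ball $U$, then $h \times \mathrm{id}_K$
extends by the identity to a homeomorphism of $\whfM$. Such maps $h$ act transitively on $U$. The right
action of $K$ on $\whfM$ is transitive on each fiber $\{b\} \times K$. Hence $U \times K$ lies in a
single orbit of the homeomorphism group of $\whfM$. So all orbits are open, and by connectedness there
is only one.

\medskip
\emph{The stabilizer of $x$ in $K$ is $\cD$.}
The image of $\Gamma$ in $\Sym(X_{\ell})$ is $G_0/C_{\ell}$, so $K = \varprojlim G_0/C_{\ell}$. An
element $(k_{\ell})$ fixes $x$ exactly when $k_{\ell} \in G_{\ell}/C_{\ell}$ for all $\ell$. This
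is \eqref{eq-disc}.

\medskip
\emph{The map $\whq$ is a principal $\cD$-bundle.}
Define $e \colon K \to \fX$ by $e(k) = kx$. Its image is compact, and is dense because $\Gamma$ is
transitive on each $X_{\ell}$. So $e$ induces a homeomorphism $K/\cD \cong \fX$, and $e$ is both open
and closed. The space $K$ lies in a countable product of finite sets, so we may regard it as a compact
subset of $\mR$. Put $s(y) = \min e^{-1}(y)$. For each real $t$, the set
$\{s < t\} = e(K \cap (-\infty,t))$ is open, and the set $\{s \leq t\} = e(K \cap (-\infty,t])$ is
closed. Thus $s$ is a continuous section of $e$. By \eqref{eq-local}, the map
\[
(U \times \fX) \times \cD \to U \times K \ , \qquad (b,y,g) \mapsto (b, s(y) g) \ ,
\]
is a $\cD$-equivariant trivialization of $\whq$, with inverse $(b,k) \mapsto (b, kx, s(kx)^{-1}k)$.

\medskip
\emph{The space $\whfM$ is a matchbox manifold, and leaves cover leaves.}
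Cover $\fM$ by finitely many foliation charts $W \cong (-1,1)^n \times T$ over which $\whq$ is trivial.
Then $\whq^{-1}(W) \cong (-1,1)^n \times (T \times \cD)$, and $T \times \cD$ is totally disconnected.
These are foliation charts for $\whfM$, with the same leafwise changes of coordinates as those of
$\fM$. They show that each plaque of $W$ is evenly covered by plaques. So for each leaf $L$ of $\fM$,
the map $\whq^{-1}(L) \to L$ is a covering in the leaf topologies. The leaves over $L$ are the
components of this covering, and so each of them covers $L$. \qed

\begin{remark}\label{rmk-same}
{\rm
The $\ell$-th components of the frames $\tau_c$ form a connected covering of $M_0$, on which a loop
lifts to a loop exactly when its class lies in $C_{\ell}$. The space $\whfM$ is the inverse limit of
these coverings, so it is the Molino space of \cite[Section~7]{DHL2017}.
}
\end{remark}

\section{Existence of presentations}\label{sec-presentations}

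In this section we prove Theorem~\ref{thm-presentation}. Fix an atlas as in Section~\ref{subsec-mm},
and a metric on $\fM$.

\subsection{Flat structures}

A \emph{leaf coordinate} is a smooth map $v$ from an open subset of $\fM$ to $\mR^n$ whose leafwise
derivative is everywhere invertible. By the inverse function theorem with parameters, $(v,\pi_i)$ is
a smooth foliation chart near each point where it is defined. A \emph{box} for $v$ is a set $W$ which
corresponds in such a chart to $B \times T$, where $B$ is an open ball, $T \subset \fT_i$ is compact and
open, and $\overline{B} \times T$ lies in the range of the chart. We write its points as $(v,w)$. A box
is open, and its frontier in $\fM$ is $\partial B \times T$.

\begin{defn}\label{def-flat}
A \emph{flat structure} on an open set $O \subset \fM$ is a family of leaf coordinates whose domains
cover $O$, such that each is locally a smooth function of any other, where both are defined. A map from
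an open subset of $O$ to $\mR^m$ is \emph{flat} if it is locally a smooth function of one of these
coordinates.
\end{defn}

Here ``locally'' refers to the topology of $\fM$, so a flat map is locally independent of $w$. Sums and
products of flat functions are flat. Given a box $B \times T$ for a coordinate $v$ of the structure, and
a compactly supported smooth function $\beta \colon B \to [0,1]$, the function $\beta(v)$ extends by zero
to a flat function on $O$. We call it a \emph{bump function}.

\begin{lemma}\label{lem-flat}
Every matchbox manifold has a flat structure.
\end{lemma}

\proof
Cover $\fM$ by compact sets $Z_i \subset U_i$. Suppose that a flat structure is given on a neighborhood
$O$ of $Y = Z_1 \cup \cdots \cup Z_{i-1}$, starting with $O = \emptyset$. We construct one on a
neighborhood of $Y \cup Z_i$.

Choose finitely many boxes $W_a = B_a \times T_a$ of the given structure, with closures in $O \cap U_i$,
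and bump functions $\beta_a$ in them, such that the union $N$ of the interiors of the sets
$\{\beta_a = 1\}$ contains $Y \cap Z_i$. The functions $\chi_a = \beta_a \prod_{b<a} (1-\beta_b)$ are
flat, and their sum is $1$ on $N$.

On $W_a$, write $u_i$ as a function of the box coordinates. Divide $T_a$ into finitely many small compact
open pieces, and on each piece replace the variable $w$ by a fixed point of that piece. This gives a flat
map $g_a \colon W_a \to \mR^n$. By uniform continuity, $g_a - u_i$ and its first leafwise derivatives are
as small as we please when the pieces are small. The $\chi_a$ are already fixed, so we can arrange that
\[
v = u_i + \sum_a \chi_a \, (g_a - u_i)
\]
is a leaf coordinate on $U_i$. On $N$ it equals $\sum_a \chi_a g_a$, which is flat. So on $N$ it is locally
a smooth function of each old coordinate, and this function has invertible derivative, hence a smooth
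local inverse.

The disjoint compact sets $Y \setminus N$ and $Z_i \setminus N$ have disjoint open neighborhoods
$O' \subset O$ and $U' \subset U_i$. Restrict the old coordinates to $O' \cup N$, and restrict $v$ to
$U' \cup N$. These two sets meet in $N$, so together we obtain a flat structure on a neighborhood of
$Y \cup Z_i$.
\endproof

From now on we fix a flat structure on $\fM$, and all boxes are boxes for its coordinates.

\subsection{The quotient manifold}

Let $F \colon \fM \to \mR^m$ be a flat map which is an immersion on each leaf. An \emph{$F$-box} is a box
$B \times T$ on whose closure $F(v,w) = \phi(v)$, where $\phi$ is a smooth embedding of a neighborhood of
$\overline{B}$. The $F$-boxes form a basis for $\fM$.

\begin{defn}\label{def-trace}
For $z \in \fM$, let $\Tr(z)$ be the set of all paths $F \circ \gamma$, where
$\gamma \colon [0,1] \to \fM$ is a path starting at $z$. Write $z \sim z'$ if $\Tr(z) = \Tr(z')$.
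\end{defn}

Constant paths show that $z \sim z'$ implies $F(z) = F(z')$. As $F$ is injective on each plaque of an
$F$-box, two paths with the same composition with $F$ agree on an open and closed subset of $[0,1]$. So
if $z \sim z'$, each path $\gamma$ from $z$ has a unique \emph{companion} $\gamma'$ from $z'$ with
$F \circ \gamma' = F \circ \gamma$. Moreover,
\begin{equation}\label{eq-endpoints}
\gamma(1) \sim \gamma'(1) \ .
\end{equation}
Indeed, if $\eta$ is a path from $\gamma(1)$, then by uniqueness the companion of $\gamma$ followed by
$\eta$ begins with $\gamma'$. Thus $\Tr(\gamma(1)) \subset \Tr(\gamma'(1))$, and the reverse inclusion
follows by symmetry.

Call an $F$-box \emph{good} if its points satisfy $(v,w) \sim (v',w')$ exactly when $v = v'$. The next
lemma is the only place where equicontinuity is used.

\begin{lemma}\label{lem-good}
If $\fM$ is equicontinuous, then the good boxes form a basis for $\fM$.
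\end{lemma}

\proof
Cover $\fM$ by finitely many $F$-boxes $W_a$, and choose $\lambda > 0$ so that every open $\lambda$-ball
lies in one of them. By uniform continuity, there is $\e > 0$ such that points $(v,w)$ and $(v,w')$ of any
$W_a$ are less than $\lambda$ apart when $d(w,w') < \e$. Take $\delta$ for this $\e$ from
Definition~\ref{def-equi}. Let $z = (v,w)$ and $z' = (v,w')$ lie in some $W_a$, with $d(w,w') < \delta$.
It suffices to show that $z \sim z'$, for then every sub-box of $W_a$ with transverse diameter less than
$\delta$ is good.

Let $\gamma$ be a path from $z$. Choose $0 = t_0 < \cdots < t_r = 1$ so that $\gamma([t_k,t_{k+1}])$ lies
in the $\lambda$-ball about $\gamma(t_k)$. We construct a path $\gamma'$ from $z'$, with
$F \circ \gamma' = F \circ \gamma$, one interval at a time, maintaining the following condition:
\begin{itemize}
\item[$(*)$] $\gamma(t_k)$ and $\gamma'(t_k)$ lie in a common box of the cover, where their transverse
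coordinates are $h(w)$ and $h(w')$, for a single composition $h$ of maps $h_{ji}$.
\end{itemize}
This holds for $k=0$. Suppose it holds for $k$. The two points have the same image under $F$, hence the same
leaf coordinate, and $d(h(w),h(w')) < \e$. So they are less than $\lambda$ apart. A box $W_b$ containing the
$\lambda$-ball about $\gamma(t_k)$ therefore contains both $\gamma([t_k,t_{k+1}])$ and $\gamma'(t_k)$. In
$W_b$ the two points again have the same leaf coordinate, and their transverse coordinates are obtained by
applying one more map $h_{ji}$. Continue $\gamma'$ in its plaque of $W_b$, giving it the same leaf coordinate
as $\gamma$. Then $(*)$ holds for $k+1$.

Thus $\Tr(z) \subset \Tr(z')$, and equality follows by symmetry.
\endproof

\begin{prop}\label{prop-quotient}
If $\fM$ is equicontinuous, then $M_F = \fM/{\sim}$ is a closed connected smooth manifold, and the quotient
map $\Pi_F \colon \fM \to M_F$ is a local diffeomorphism on each leaf.
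\end{prop}

\proof
Let $W = B \times T$ be a good box, with embedding $\phi$, and let $W^*$ be the union of the classes which
meet $W$. The open set $\Omega = \fM \setminus F^{-1}(\phi(\partial B))$ is a union of classes, and contains
$W^*$. We claim that $W^*$ is open and closed in $\Omega$.

By Lemma~\ref{lem-good}, it is enough to show that a good box $W' \subset \Omega$ which meets $W^*$ is
contained in $W^*$. Let $z' \in W'$ and $z \in W$ be equivalent. Each point of $W'$ is equivalent to the
endpoint of a path $\gamma'$ in $W'$ starting at $z'$. The companion $\gamma$ from $z$ stays in $\Omega$, as
$F \circ \gamma = F \circ \gamma'$. So $\gamma$ never meets the frontier of $W$, and it ends in $W$. By
\eqref{eq-endpoints}, we have $\gamma'(1) \in W^*$, which proves the claim.

Thus $\Pi_F(W)$ is open. Let $\overline{F} \colon M_F \to \mR^m$ be the map induced by $F$. Then
$\phi^{-1} \circ \overline{F} \colon \Pi_F(W) \to B$ is a homeomorphism, with inverse
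$v \mapsto \Pi_F(v,w_0)$ for any $w_0 \in T$. These charts cover $M_F$, and their transition maps
$(\phi')^{-1} \circ \phi$ are smooth. In them, $\Pi_F$ is the projection $(v,w) \mapsto v$.

The space $M_F$ is compact and connected, so it remains to show that it is Hausdorff. Let $z \not\sim z'$.
If $F(z) \neq F(z')$, then $\overline{F}$ separates their classes. Otherwise, take $W$ to contain $z$. Then
$z' \in \Omega$, and $z' \notin W^*$ because $\overline{F}$ is injective on $\Pi_F(W)$. So the open sets $W^*$
and $\Omega \setminus W^*$, which are unions of classes, separate $z$ from $z'$.
\endproof

\subsection{Proof of Theorem~\ref{thm-presentation}}

Choose finitely many bump functions $\beta_a$, in boxes with leaf coordinates $v_a$, such that the interiors of
the sets $\{\beta_a = 1\}$ cover $\fM$. Then $F_0 = (\beta_a v_a)_a$ is flat, and is an immersion on each leaf.
Bump functions separate the points of $\fM$, and by second countability some sequence $f_1, f_2, \ldots$ of them
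already does so. Apply Proposition~\ref{prop-quotient} to $F_{\ell} = (F_0, f_1, \ldots, f_{\ell})$, to obtain
closed connected manifolds $M_{\ell}$ and quotient maps $\Pi_{\ell} \colon \fM \to M_{\ell}$.

The relation defined by $F_{\ell+1}$ refines that defined by $F_{\ell}$, so
$\Pi_{\ell} = p_{\ell+1} \circ \Pi_{\ell+1}$ for a map $p_{\ell+1} \colon M_{\ell+1} \to M_{\ell}$. Both
$\Pi_{\ell}$ and $\Pi_{\ell+1}$ are onto, and are local diffeomorphisms on leaves. Hence $p_{\ell+1}$ is a local
diffeomorphism of closed connected manifolds, and so is a finite covering.

The map $(\Pi_{\ell}) \colon \fM \to \varprojlim M_{\ell}$ is continuous. It is injective because the $f_{\ell}$
separate points. It is surjective because $\fM$ is compact and each $\Pi_{\ell}$ is onto. Therefore it is a
homeomorphism. \qed

\end{document}
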